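\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lasdim}{\operatorname{\ell\text{-}asdim}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\begin{document}

\title[Graph-manifolds and a map to the plane]
{Linearly-controlled asymptotic dimension of graph-manifold groups
via a map to the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F69; Secondary 57K30, 54F45}

\begin{abstract}
We give a short elementary proof of Smirnov's estimate
$\lasdim\pi_1(M)\le 7$ for a graph-manifold $M$, with $5$ in place
of $7$. It rests on a Lipschitz map from the universal cover of $M$
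to the plane under which preimages of discs resemble trees. Neither
nonpositive curvature nor a reduction to flip manifolds is needed.
As an application we recover the exact value $3$ found by Hume and Sisto.
\end{abstract}
\maketitle

\section{Introduction}

Bell and Dranishnikov \cite{BD} showed that finiteness of the asymptotic
dimension passes from the vertex groups of a finite graph of groups to
its fundamental group. For graph-manifold groups, Smirnov
\cite[Theorem~1]{Sm} obtained the same conclusion with linear control:
$\lasdim\pi_1(M)\le 7$. Our aim is a simple proof of his theorem, in the
following slightly stronger form.

\begin{thm}\label{t}
If $M$ is a graph-manifold and $\pi_1(M)$ carries a word metric, then
$\lasdim\pi_1(M)\le 5$.
\end{thm}

If a general Hurewicz theorem is used in the last step, the same argument
gives the exact value, which is due to Hume and Sisto \cite{HS}.

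\begin{cor}\label{c}
Every graph-manifold $M$ satisfies $\lasdim\pi_1(M)=3$.
\end{cor}

Both earlier proofs begin by replacing $M$ with a flip manifold, in which
each gluing exchanges base and fiber. This takes a theorem of Kapovich
and Leeb \cite{KL} or its refinement by Behrstock and Neumann \cite{BN}.
Smirnov then fits together coverings of the blocks. Hume and Sisto, whose
proof is the simplest we know of, assemble two auxiliary trees, show that
the universal cover embeds quasi-isometrically in their product with the
Bass--Serre tree, and apply a product theorem for the dimension. After the
same reduction one may also quote the theorem of Papasoglu and Swenson
\cite{PS} on $\mathrm{CAT}(0)$ $3$-manifolds.

The proof below makes no reduction and constructs no embedding. We map the
universal cover of $M$ itself to $\R^2$ so that every gluing plane is
mapped by an affine isomorphism. In the preimage of a disc, any three paths
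forming a triangle then come close together, so this preimage can be
covered as if it were a tree. Apart from basic topology, Theorem~\ref{t}
uses only the \v Svarc--Milnor lemma and quasi-isometry invariance.

Several ingredients have precedents. The plan of first finding a covering
by unbounded tree-like sets, and then doubling the colors by the annulus
covering of a tree \cite{Roe}, is Smirnov's. The two coordinates of our map
alternate between adjacent blocks, as the two trees of \cite{HS} do.
Lemma~\ref{l:hex} is an elementary form of the flexibility of the base
surfaces which underlies \cite{KL} and the quasimorphisms of \cite{HRSS};
its proof is the familiar construction of a bounded flow on a nonamenable
tree, cf.\ \cite{BW}. The property in Lemma~\ref{l:thin} is a variant of
Manning's bottleneck property \cite{Man}.

\section{Preliminaries}

Distances in a metric space are written $|xy|$. A covering is
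\emph{$n$-colored} if each member is given one of $n$ colors. It is
\emph{$R$-disjoint} if distinct members of the same color are at distance
at least $R$, and \emph{$D$-bounded} if all members have diameter at
most~$D$.

\begin{dfn}
We have $\lasdim X\le n$ if there is a constant $C$ such that, for all
large $R$, the space $X$ has an $(n+1)$-colored, $R$-disjoint,
$CR$-bounded covering.
\end{dfn}

This dimension, also called the asymptotic Assouad--Nagata dimension, is a
quasi-isometry invariant, as one sees by pulling back coverings.

\begin{dfn}[as in \cite{Sm}]
A \emph{block} is a product $F\times S^1$, where $F$ is a compact connected
surface with $\partial F\ne\emptyset$ and $\chi(F)<0$. A closed
$3$-manifold is a \emph{graph-manifold} if it has a connected orientable
finite cover glued from blocks along boundary tori so that, on each gluing
torus, the fibers from the two sides are not homotopic as unoriented curves.
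\end{dfn}

By a \emph{triangle} we mean three points joined in pairs by arbitrary
continuous paths, its \emph{sides}. A covering of a space $Z$ by sets
$Z_a$, indexed by the vertices of a tree, is \emph{tree-like} if every path
from $Z_a$ to $Z_b$ meets $Z_c$ whenever $c$ lies on the segment $ab$ of
the tree.

\begin{lem}\label{l:tripod}
Given a tree-like covering of $Z$ and a triangle in $Z$, some member of the
covering meets all three sides.
\end{lem}

\begin{proof}
Let the corners lie in $Z_a,Z_b,Z_c$. Take the member indexed by the common
vertex of the segments $ab$, $bc$, $ca$.
\end{proof}

\section{The universal cover and a map to the plane}

\subsection{Description of the universal cover}

Passing to a finite cover preserves the quasi-isometry type of $\pi_1(M)$,
so we assume that $M$ is glued from blocks. Cut each base $F$ along disjoint
proper arcs into hexagons whose sides are alternately arcs and pieces of
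$\partial F$. (This is a truncated ideal triangulation; it exists because
$\chi(F)<0$ and $\partial F\neq\emptyset$.) Divide each hexagon by diagonals
into four $2$-simplices, and make these Euclidean and equilateral with side
$1$. Give $F\times S^1$ the product metric, where $S^1=\R/\Z$.

The boundary tori are now flat, and after an isotopy the gluing maps are
affine. They need not be isometries, but they are bi-Lipschitz. So we obtain
a length metric on $M$ by minimizing the total length of chains of paths,
each lying in a block and measured there. Let $X$ be the universal cover
with the lifted metric. It is a proper geodesic space, and is
quasi-isometric to $\pi_1(M)$ by the \v Svarc--Milnor lemma
\cite[Proposition~I.8.19]{BH}.

The gluing tori are incompressible, so $X$ is a union of universal covers
$X_v=H_v\times\R$ of blocks, indexed by the vertices of the Bass--Serre tree
$T$. For adjacent $v,w$ the intersection $X_v\cap X_w$ is a common boundary
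plane, which we call a \emph{wall}. Each wall separates $X$, and the
covering of $X$ by the $X_v$ is tree-like.

The simply connected surface $H_v$ inherits arcs, hexagons and simplices
from $F$. All vertices lie on $\partial H_v$, so each interior edge
separates $H_v$. Hence the dual graphs of the hexagons and of the
$2$-simplices are trees, and the \emph{prisms} $\Delta\times\R$, where
$\Delta$ is a $2$-simplex of $H_v$, form a tree-like covering of $X_v$.

A \emph{cell} is a wall or a prism. Each cell is a convex subset of an
affine space, so any two of its points are joined in it by a straight
segment.

\subsection{Construction of the map}

The \emph{increment} of a map $u$ along an oriented edge $ab$ is
$u(b)-u(a)$.

\begin{lem}\label{l:hex}
Assign to each oriented edge $ab$ of $\partial H_v$ a vector
$\omega(ab)=-\omega(ba)\in\R^2$ of norm at most $A$. Then these vectors are
the increments of a $9A$-Lipschitz map $u\colon H_v\to\R^2$ which is affine
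on each simplex.
\end{lem}

\begin{proof}
We define $u$ at the vertices, keeping its increment along every arc of
norm at most $3A$. Put $u=0$ at both ends of one arc, and treat the hexagons
one at a time, moving away from that arc in the dual tree. When a hexagon is
reached, $u$ is known at just two of its vertices, the ends of an arc.
Orient the boundary of the hexagon. The increments along that arc and along
the three sides in $\partial H_v$ are prescribed, and their sum $s$ has norm
at most $6A$. Give each of the other two arcs the increment $-s/2$, of norm
at most $3A$. The six increments add up to zero, so they define $u$ at the
four new vertices.

Extend $u$ affinely over the simplices. Its values at two vertices of a
hexagon differ by at most $7A$, so its Lipschitz constant is at most
$14A/\sqrt3\le 9A$.
\end{proof}

\begin{prop}\label{p:map}
There are a $1$-Lipschitz map $f\colon X\to\R^2$ and a constant $K$ such that
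\begin{enumerate}
\item[(a)] $f$ is affine on each cell and maps each wall bijectively
onto $\R^2$;
\item[(b)] the straight segment between two points $p,q$ of a cell has
length at most $K(\|f(p)-f(q)\|+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Give each vertex $v$ of $T$ one of the two standard basis vectors of $\R^2$,
denoted $e_v$, so that adjacent vertices get different vectors. On a wall
$\sigma=X_v\cap X_w$, let $\tau_v,\tau_w$ be the unit translations along the
$\R$-factors of $X_v,X_w$. They represent the two fibers of a gluing torus.
These classes are primitive and not equal up to sign, so $\tau_v,\tau_w$ are
linearly independent. Define a linear isomorphism $\lambda_\sigma$ from the
translation space of $\sigma$ to $\R^2$ by
\[
\lambda_\sigma(\tau_v)=e_v,\qquad \lambda_\sigma(\tau_w)=e_w .
\]
Since $M$ has finitely many gluing tori, one number $A\ge1$ bounds the norms
of all $\lambda_\sigma$ and $\lambda_\sigma^{-1}$, for the flat metric that
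$\sigma$ receives from either side.

For an edge $ab$ of $\partial H_v$, let $\sigma$ be the wall containing
$ab\times\R$, and let $\omega(ab)$ be the image under $\lambda_\sigma$ of
the vector from $(a,0)$ to $(b,0)$. Take $u_v$ from Lemma~\ref{l:hex} and put
\[
f_v(x,t)=u_v(x)+te_v,\qquad (x,t)\in X_v .
\]
This map is $L$-Lipschitz on $H_v\times\R$, where $L=9A+1$. It is affine on
prisms, and on each wall $\sigma\subset X_v$ it is affine with linear part
$\lambda_\sigma$. In particular $f_v-f_w$ is constant on a wall
$X_v\cap X_w$. As $T$ is a tree, we can add constants to the $f_v$ so that
they agree on all walls. Together they form an $L$-Lipschitz map $f$
satisfying (a).

In a wall, the segment $pq$ has length at most $A\|f(p)-f(q)\|$. In a prism,
the $\R$-coordinates of $p$ and $q$ differ by at most $\|f(p)-f(q)\|+9A$, so
the segment has length at most $\|f(p)-f(q)\|+L$. Replace $f$ by $f/L$ and
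take $K=AL$.
\end{proof}

\section{Coverings of preimages of discs}

Fix $R\ge1$ and concentric closed discs $B\subset B'\subset\R^2$ of radii
$2R$ and $3R$. This section proves the following.

\begin{prop}\label{p:cover}
The set $f^{-1}(B)\subset X$ has a $2$-colored, $R$-disjoint, $CR$-bounded
covering, where $C=63K+4$.
\end{prop}

The set $f^{-1}(B')$ meets each prism in a closed convex set, and the prisms
form a locally finite family. So each path component $Y$ of $f^{-1}(B')$ is
closed in $X$, and its length metric $d_Y$ is finite. Since $X$ is proper,
$d_Y$ is realized by shortest paths. Put $D=7KR$.
Proposition~\ref{p:map} and the convexity of $B'$ give:
\begin{itemize}
\item[$(\star)$] if $p\in Y$ and $q\in f^{-1}(B')$ lie in a common cell, then
$q\in Y$ and $d_Y(p,q)\le K(6R+1)\le D$.
\end{itemize}

\begin{lem}\label{l:thin}
Every triangle in $Y$ has three points, one on each side, at pairwise
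$d_Y$-distance at most $3D$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:tripod}, some $X_v$ meets all three sides. Define a
retraction $r\colon X\to X_v$ as follows. A point $x\notin X_v$ lies beyond
exactly one wall $\sigma$ of $X_v$, and we put
$r(x)=(f|_\sigma)^{-1}(f(x))$. On $\sigma$ this formula gives the identity,
so $r$ is continuous. Also $f\circ r=f$.

Apply Lemma~\ref{l:tripod} again, to the image of the triangle under $r$.
We get points $x_1,x_2,x_3$, one on each side, such that
$r(x_1),r(x_2),r(x_3)$ lie in one prism. If $x_i\in X_v$, put $p_i=x_i$.
Otherwise the $i$th side, on its way from $x_i$ to $X_v$, meets the wall
containing $r(x_i)$; let $p_i$ be a point where it does. Consecutive points
of the sequence $p_i,\ r(x_i),\ r(x_j),\ p_j$ lie in a common cell, and all
four lie in $f^{-1}(B')$. By $(\star)$, $d_Y(p_i,p_j)\le3D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cover}]
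In each path component $Y$ of $f^{-1}(B')$ choose a point $o$, and put
$g(x)=d_Y(o,x)$ for $x\in Y$. For integers $k\ge0$ let
\[
A_k=\{x\in f^{-1}(B)\mid kR\le g(x)<(k+1)R\}.
\]
Call two points of $A_k$ equivalent if they are joined by a finite chain in
$A_k$ whose consecutive points are at distance less than $R$ in $X$. Our
covering consists of the equivalence classes, those in $A_k$ having color
$k\bmod 2$.

Let $x,y\in f^{-1}(B)$ and $|xy|<R$. Since $f$ is $1$-Lipschitz, a geodesic
of $X$ from $x$ to $y$ stays in $f^{-1}(B')$, so $g$ varies by less than $R$
along it. If $x$ and $y$ have the same color, they therefore lie in the same
$A_k$, and hence in the same class. Thus the covering is $R$-disjoint.

Now let $x,y$ lie in one class of $A_k$. Filling in a chain between them by
geodesics, we get a path $\gamma$ from $x$ to $y$ in one component $Y$, along
which $g>(k-1)R$. Apply Lemma~\ref{l:thin} to the triangle formed by $\gamma$
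and shortest paths $ox$, $oy$ in $Y$. It gives $z\in\gamma$, $p\in ox$ and
$q\in oy$ at pairwise $d_Y$-distance at most $3D$. Then
\[
d_Y(x,p)=g(x)-g(p)\le g(x)-g(z)+3D<2R+3D,
\]
and likewise $d_Y(y,q)<2R+3D$. Hence $|xy|\le d_Y(x,y)\le4R+9D=CR$.
\end{proof}

\section{Proof of Theorem~\ref{t}}\label{s:proof}

Given $R\ge1$, tile the plane by the bricks
\[
[aR,(a+2)R]\times[bR,(b+1)R],\qquad a,b\in\Z,\quad a\equiv b\pmod 2,
\]
and color each brick by $a\bmod3$. For two distinct bricks of one color,
either the values of $a$ differ by at least $3$, or they coincide and the
values of $b$ differ by at least $2$. So this covering is $R$-disjoint.

Each brick $Q$ lies in a disc of radius $2R$. By Proposition~\ref{p:cover},
$f^{-1}(Q)$ has a $2$-colored, $R$-disjoint, $CR$-bounded covering. Take all
these coverings together, and color each member by the pair formed by its
own color and the color of its brick. Since $f$ is $1$-Lipschitz, members
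coming from distinct bricks of one color are at distance at least $R$. We
have obtained a $6$-colored, $R$-disjoint, $CR$-bounded covering of $X$,
with $C$ independent of $R$. Therefore
$\lasdim\pi_1(M)=\lasdim X\le5$. \qed

\section{Applications}

For the exact value we use the linear case of the Hurewicz theorem of
Brodskiy, Dydak, Levin and Mitra
\cite[Proposition~4.7 and Theorem~4.9 of the arXiv version]{BDLM}. Our
$\lasdim$ is denoted there by $\asdim_{AN}$. The \emph{$s$-components} of a
set are the classes of its points joined by chains in the set with steps at
most $s$.

\begin{thm}[\cite{BDLM}]\label{t:hur}
Let $f\colon X\to Z$ be a Lipschitz map of metric spaces. Suppose there is
$c>0$ such that, for all $s,\rho>0$, every $U\subset X$ with
$\diam f(U)\le\rho$ is a union of $m+1$ sets whose $s$-components have
diameter at most $c(s+\rho+1)$. Then $\lasdim X\le m+\lasdim Z$.
\end{thm}

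\begin{proof}[Proof of Corollary~\ref{c}]
Proposition~\ref{p:cover} with $R=s+\rho+1$ shows that our map $f$ satisfies
the hypothesis of Theorem~\ref{t:hur} with $m=1$ and $c=C$. The bricks of
Section~\ref{s:proof} show that $\lasdim\R^2\le2$. Hence
$\lasdim\pi_1(M)\le3$. The reverse inequality follows from
$\lasdim\ge\asdim$ and the known equality $\asdim\pi_1(M)=3$; see the
discussion preceding \cite[Corollary~2]{HS}.
\end{proof}

\end{document}
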